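\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,anysize,times}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Homb}{\Hom^\bullet}
\newcommand{\Homg}{\Hom^\bullet_{\mathrm{gr}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
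\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Hecke correspondences and the K3 category of a trivector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general alternating $3$-form on $\CC^{10}$ defines a hyperplane section $X\subset\Gr(3,10)$, a congruence of lines $T\subset\Gr(2,10)$, and the Peskine sixfold $P\subset\PP^9$. We use Hecke correspondences twisted by tautological line bundles to prove the conjecture of Bernardara, Fatighenti, and Manivel: each of the derived categories of $T$ and $P$ consists of three copies of the K3 category of $X$ and of explicit exceptional bundles. For a general $k$-form on $\CC^n$ with $k$ and $n$ coprime, we construct $k$ semiorthogonal copies of the Calabi--Yau category of $X$ in the derived category of $T$.
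\end{abstract}

\maketitle

\section*{Introduction}
The question behind this paper is whether Hecke correspondences between Grassmannians can carry the nontrivial part of the derived category of a hyperplane section from one Grassmannian to the next. We first recall the main example, on the level of Hodge structures and then on the level of categories.

\subsection*{Hodge structures: three Fano varieties.}
Let $\omega$ be a general alternating $3$-form on $V=\CC^{10}$. It defines the smooth Fano varieties
\begin{align*}
X&=\{V_3:\ \omega|_{V_3}=0\}\subset\Gr(3,V),\\
T&=\{V_2:\ \omega(V_2,V_2,V)=0\}\subset\Gr(2,V),\\
P&=\{V_1:\ \operatorname{rk}\omega(V_1,-,-)\le 6\}\subset\PP(V)
\end{align*}
of dimensions $20$, $8$, and $6$. Debarre and Voisin \cite{DV10} found a Hodge structure of K3 type in the cohomology of $X$ and related it to their family of hyperk\"ahler fourfolds. The geometry of $T$ and $P$ was studied in \cite{DFMR17}. Bernardara, Fatighenti, and Manivel \cite{BFM21} used two-step flag varieties to show that the same Hodge structure occurs three times in the cohomology of $T$ and three times in that of $P$.

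\subsection*{Categories: the conjecture.}
Starting from Fonarev's Lefschetz decomposition of the Grassmannian \cite{F13}, Kuznetsov \cite{K19} constructed a subcategory $\sA_X\subset D^b(X)$ whose Serre functor is the shift by two. The authors of \cite{BFM21} found nine exceptional bundles on $T$ and four on $P$. They conjectured that in both cases these bundles and three copies of $\sA_X$ form a semiorthogonal decomposition.

The obstacle is the number of mutations involved. A direct comparison of $X$ and $T$ takes place on a $\PP^2$-bundle over $X$, where one has to match a collection of $315$ exceptional objects against a collection of $324$. Comparisons of this kind were carried out for other divisors in two-step flag varieties in \cite{LX19,FKMR23}, and with the help of windows in \cite{DHKR25}.

\subsection*{Hecke correspondences.}
Arkhipov and Mazin \cite{AM22} describe the convolution algebra in the equivariant $K$-theory of pairs of partial flags by means of elementary correspondences. These change one subspace by one dimension and are twisted by powers of the tautological line bundle. Two features of their calculus have counterparts here. The direct images of these powers vanish in a range whose length depends on the rank, and the generators satisfy the straightening rule $E(p)E(q)=-E(q-1)E(p+1)$. Both come from Bott's theorem, so both hold in derived categories and over any base.

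\subsection*{The main objective: moving the K3 category.}
We use similar correspondences on the stack of all linear maps $\CC^k\to V$. There, passing to a hyperplane of $\CC^k$ gives a $\PP^{k-1}$-bundle, and a Landau--Ginzburg model of $T$ is an open part of it. The $k$ copies of $\sA_X$ come from $k$ consecutive powers of the tautological line bundle. The vanishing range makes them semiorthogonal, and the straightening rule gives the exact sequences needed for generation. One more correspondence, from $T$ to $\PP(V)$, moves the result to $P$.

The use of windows together with Kn\"orrer periodicity follows Addington, Donovan, and Segal \cite{ADS15}. The algebra $\Lambda$ of Subsection \ref{subsection: Lambda} is a noncommutative resolution of the cone over the Grassmannian, of the kind considered in \cite{K08,D21}. The convex shape of our window is suggested by \cite{SV17}.

\subsection*{Structure of the paper.}
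Section \ref{section: prelim} collects the tools and states the main result. Below $\cU$ is the tautological bundle on $T$, and $\cW$ is the rank six quotient of $V\otimes\cO_P$ by the kernel of $\omega(V_1,-,-)$.

\smallskip
\noindent\textbf{Theorem A} (Theorem \ref{theorem: main}). There are subcategories $\sA_T\simeq\sA_X\simeq\sA_P$ such that
\begin{align*}
D^b(T)&=\langle\sC,\sC(1),\sC(2)\rangle,\quad\text{where }\sC=\langle\sA_T,\cO,\cU^\vee,\Sym^2\cU^\vee\rangle,\\
D^b(P)&=\langle\sA_P,\cO,\cW,\sA_P(1),\cO(1),\sA_P(2),\cO(2)\rangle.
\end{align*}

Section \ref{section: blocks} is combinatorial. It replaces Fonarev's decomposition, for any coprime $k$ and $n$, by one whose weights lie in a small convex set.

\smallskip
\noindent\textbf{Theorem B} (Theorem \ref{theorem: balanced}). The Grassmannian $\Gr(k,n)$ has a balanced Lefschetz block, and every such block defines a category equivalent to $\sA_X$.
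\smallskip

Section \ref{section: T} is devoted to the variety $T$. Its first half applies to a general $k$-form.

\smallskip
\noindent\textbf{Theorem C} (Theorem \ref{theorem: k copies}). There is a subcategory $\sA\subset D^b(T)$ equivalent to $\sA_X$ such that $\sA,\sA(1),\ldots,\sA(k-1)$ is a semiorthogonal sequence.
\smallskip

We determine the complement of these copies only for $(k,n)=(3,10)$, in Subsections \ref{subsection: vanishing} and \ref{subsection: generation}. Section \ref{section: P} treats the Peskine variety and completes the proof of Theorem A.

\section{Definitions and Preliminaries}\label{section: prelim}

\subsection{Derived categories.}
We work over $\CC$, write $D(Z)$ for the bounded derived category of coherent sheaves, and derive all functors. In a semiorthogonal sequence there are no morphisms from right to left. The left and right mutations through $\sC$ are denoted by $L_\sC$ and $R_\sC$. We will use the following facts.

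\noindent\textbf{Serre duality.} If $Z$ is smooth and projective and $D(Z)=\langle\sC',\sC''\rangle$, then $D(Z)=\langle\sC'',\sC'\otimes\omega_Z^{-1}\rangle$.

\noindent\textbf{Generators} \cite{O09}. For such a $Z$, any $\dim Z+1$ consecutive powers of a very ample line bundle generate $D(Z)$ as a thick subcategory.

\noindent\textbf{Blow-ups} \cite{O92}. Let $\pi:B\to Z$ be the blow-up of a smooth subvariety $P$ of codimension three, with exceptional divisor $e:E\to B$. The functor $e_*\pi^*:D(P)\to D(B)$ is fully faithful, and
\begin{equation}\label{equation: blow-up}
D(B)=\langle e_*\pi^*D(P)\otimes\cO(2E),\ e_*\pi^*D(P)\otimes\cO(E),\ \pi^*D(Z)\rangle.
\end{equation}

\noindent\textbf{Grassmannians} \cite{Ka88}. Let $\cS$ be the tautological bundle on $\Gr(k,n)$. The bundles $\Sigma^\lambda\cS^\vee$ with $n-k\ge\lambda_1\ge\ldots\ge\lambda_k\ge0$ form a full strong exceptional collection.

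\subsection{Hecke correspondences and Bott's theorem.}
Let $\cS$ be a bundle of rank $k$ on a smooth variety or stack, and let $\ell\subset\cS$ be the tautological line on $\PP(\cS)$. The direct image of $\ell^{-s}\otimes\Sigma^\beta(\cS/\ell)^\vee$ is $\Sigma^{(s,\beta)}\cS^\vee$. Here non-dominant weights are straightened by the rules
\begin{equation}\label{equation: straightening}
\Sigma^{(\ldots,a,a+1,\ldots)}=0,\qquad \Sigma^{(\ldots,a,b,\ldots)}=\Sigma^{(\ldots,b-1,a+1,\ldots)}[-1]\quad\text{for } b>a+1.
\end{equation}
Pushing forward a Koszul complex, one gets the following lemma. On a Grassmannian it gives the staircase complexes of \cite{F13}.

\begin{lemma}\label{lemma: staircase}
Let $\dim V=n$ and let $\varphi:\cS\to V\otimes\cO$ be a morphism. Suppose that the scheme $\Gamma=\{\varphi(\ell)=0\}\subset\PP(\cS)$ is empty or has codimension $n$. Then the direct image of $\cO_\Gamma\otimes\ell^{-s}\otimes\Sigma^\beta(\cS/\ell)^\vee$ is an iterated extension of shifts of the objects $\bigwedge^iV^\vee\otimes\Sigma^{(s-i,\beta)}\cS^\vee$, $0\le i\le n$.
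\end{lemma}

For integers $a_1<\ldots<a_k$ we write $[a]:=\Sigma^\lambda\cS^\vee$, where $\lambda_{k+1-l}=a_l-(l-1)$. Tensoring with $\cO(1)=\det\cS^\vee$ adds $1$ to every $a_l$.

\begin{lemma}\label{lemma: Bott}
The following holds on $\Gr(k,n)$.
\begin{enumerate}
\item If $H^\bullet(\Sigma^\nu\cS^\vee)\ne0$ for a dominant $\nu$, then $\nu_v\ge v-k$ and $\nu_{v+1}\le v-n$ for some $0\le v\le k$. (Undefined inequalities are omitted.) If there is higher cohomology, then $v<k$.
\item If $\Homb([a],[b])\ne0$, then for some $0\le u\le k$ one has
\[
b_l+n\le a_{l+k-u}\quad(1\le l\le u),\qquad a_l\le b_{l+u}\quad(1\le l\le k-u).
\]
If there is a morphism of positive degree, one can take $u>0$. If there is one of degree zero, one can take $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bott's theorem the numbers $\nu_i+n-i$ avoid $\{0,\ldots,n-k-1\}$. Let $v$ be the number of those that are at least $n-k$. The cohomology lies in degree $(k-v)(n-k)$, which gives (1).

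Let $\lambda$ and $\mu$ be the weights of $[a]$ and $[b]$, and let $\Sigma^\nu\cS^\vee$ be a summand of $[a]^\vee\otimes[b]$ with nonzero cohomology. Then $\Sigma^\mu\subset\Sigma^\nu\otimes\Sigma^\lambda$, so Weyl's inequalities $\mu_{i+j-1}\le\nu_i+\lambda_j\le\mu_{i+j-k}$ hold. The first one for $i=v+1$ and the second one for $i=v$ give (2) with $u=k-v$.
\end{proof}

\subsection{Singularity categories.}\label{subsection: sg}
Let $Z$ be a smooth projective variety, $\cV$ a vector bundle on it, and $\sigma$ a regular section of $\cV^\vee$ with zero locus $Z_\sigma$. Put $Y=[\Tot(\cV)/\mathbb{G}_m]$ and let $z$ denote the zero section. Let $\chi$ be the line bundle on $Y$ whose sections are the fiberwise linear functions. Then $\sigma$ gives a section $w$ of $\chi$, with zero locus $i:Y_0\to Y$. We omit pullbacks from $Z$ to $Y$ from the notation.

Put $\Homg(M,N)=\bigoplus_e\Homb(M,N\otimes\chi^e)$. A family of objects \emph{generates} a thick subcategory of $D(Y)$ if it does so together with all its twists by powers of $\chi$. For instance, $D(Z)$ generates $D(Y)$. For $G,G'\in D(Z)$ the Koszul complex gives
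\begin{equation}\label{equation: zero section}
\Homg(z_*G,z_*G')=\bigoplus_j\Homb_Z(G,G'\otimes\textstyle\bigwedge^j\cV)[-j].
\end{equation}

\noindent\textbf{Kn\"orrer periodicity} \cite{I13,S12}. The category $\Dsg(Y_0)=D(Y_0)/\operatorname{Perf}(Y_0)$ is equivalent to $D(Z_\sigma)$. The equivalence commutes with tensoring by bundles on $Z$, and it can be normalized so that $z_*G$ corresponds to $G|_{Z_\sigma}$. Tensoring by $\chi$ acts as $[2]$.

\smallskip
Call a vector bundle $\cT$ on $Y$ a \emph{window} if $\Lambda=\Homg(\cT,\cT)$ lies in cohomological degree zero and is a noetherian graded algebra of finite global dimension. Let $\Dsg(\Lambda/w)$ be the bounded derived category of finitely generated graded $\Lambda/w$-modules, modulo perfect complexes. Statements like the next one are standard. We prove the version that we need.

\begin{lemma}\label{lemma: sg}
\begin{enumerate}
\item If $M,N\in D(Y_0)$ and $\Homg(i_*M,i_*N)=0$, then $\Homb(M,N)=0$ in $\Dsg(Y_0)$.
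\item A window $\cT$ defines a fully faithful functor $\Dsg(\Lambda/w)\to D(Z_\sigma)$. Every object of its image $\sA_\cT$ is represented by some $M$ such that $i_*M$ lies in the subcategory generated by $\cT$.
\item Let $E_1,\ldots,E_r$ generate $D(Y)$, with $\Homg(E_b,E_a)=0$ for $b>a$. Suppose that each $E_a$ is either a window, or has the form $z_*G$ with $G$ a vector bundle and $\Homg(E_a,E_a)=\CC$. Then the corresponding subcategories $\sA_{E_a}$ and exceptional bundles $G|_{Z_\sigma}$ form a semiorthogonal decomposition of $D(Z_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the triangle
\begin{equation}\label{equation: divisor}
M\otimes\chi^{-1}[1]\to i^*i_*M\to M,
\end{equation}
and the fact that $Y_0$ has finite cohomological dimension.

(1) By (\ref{equation: divisor}), the space $\Homg(M,N)$ on $Y_0$ is $2$-periodic. It is bounded below, so it vanishes. A morphism in $\Dsg(Y_0)$ is a roof $M\to N'\leftarrow N$ whose second arrow has a perfect cone. The map $N\to N\otimes\chi^{-m}[2m]$ obtained from (\ref{equation: divisor}) is invertible in $\Dsg(Y_0)$, and it extends to $N'$ for $m\gg0$. The roof therefore becomes a morphism in $D(Y_0)$, and so it is zero.

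(2) One has $\Homg(i^*\cT,i^*\cT)=\Lambda/w$. Hence $\Theta=i^*\cT\otimes_{\Lambda/w}-$ is fully faithful on complexes bounded above. It preserves boundedness because $i_*\Theta=\cT\otimes_\Lambda-$. A morphism from a perfect complex to $\Theta(M)$ factors through the image of a long enough stupid truncation of a projective resolution of $M$. Thus $\Theta$ remains fully faithful on the Verdier quotients.

(3) Semiorthogonality follows from (1). The Koszul complex of $\sigma$ and (\ref{equation: zero section}) show that $G|_{Z_\sigma}$ is exceptional. Let $\sC_b$ be generated by $E_1,\ldots,E_b$, and let $N\in D(Y_0)$ satisfy $i_*N\in\sC_b$. It suffices to modify $N$ by objects of the $b$th component until $\Homg(E_b,i_*N)=0$, since then $i_*N\in\sC_{b-1}$. If $E_b=\cT$ is a window, take the cone of $\Theta\Homg(i^*\cT,N)\to N$.

If $E_b=z_*G$, we view it also as a sheaf on $Y_0$ and put
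\[
H_e=\Homb_{Y_0}(E_b\otimes\chi^e,N),\qquad H'_e=\Homb_Y(E_b\otimes\chi^e,i_*N).
\]
The sum of the spaces $H'_e$ is finite-dimensional, and (\ref{equation: divisor}) gives triangles $H_e\to H'_e\to H_{e-1}[-1]$. Moreover, $H_e=0$ for $e\ll0$. Indeed, $Y_0$ is Gorenstein, so up to a shift $H_e=\Homb(z^*N^\vee,G'\otimes\chi^{c-e})$ for fixed $G'$ and $c$, and the powers of $\chi$ occurring in $z^*N^\vee$ are bounded above. It follows that $H_e\simeq H'_e$ for the least $e$ with $H'_e\ne0$. Passing to the cone of $H_e\otimes E_b\otimes\chi^e\to N$ kills $H'_e$ and preserves the other $H'_{e'}$. Finitely many such steps complete the proof.
\end{proof}

\subsection{The varieties and the main theorem.}\label{subsection: varieties}
Let $\dim V=n$, let $3\le k\le n-3$ be coprime to $n$, and let $\omega\in\bigwedge^kV^\vee$ be general. It defines a hyperplane section $X\subset\Gr(k,V)$. Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr(k-1,V)$. Then $\omega$ also defines a section of $\cQ^\vee(1)$. Its zero locus $T$ is smooth of the expected dimension, and $\omega_T=\cO(-k)$.

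\begin{definition}
A subcategory $\sB\subset D(\Gr(k,V))$ is a \emph{block} if $D(\Gr(k,V))=\langle\sB,\sB(1),\ldots,\sB(n-1)\rangle$. Restriction to $X$ is then fully faithful on $\sB$, and one defines $\sA(\sB)$ by
\[
D(X)=\langle\sA(\sB),\sB,\ldots,\sB(n-2)\rangle.
\]
\end{definition}

Fonarev \cite{F13} proved that the bundles $\Sigma^\lambda\cS^\vee$ with $0\le\lambda_j\le(n-k)(k-j)/k$ generate a block $\sB_F$. Kuznetsov's Calabi--Yau category \cite{K19} is $\sA_X:=\sA(\sB_F)$.

For $(k,n)=(3,10)$ the form $\omega(V_1,-,-)$ has rank exactly $6$ on $P$. Let $\cK\subset V\otimes\cO_P$ be its kernel, of rank four, and let $\cW=(V\otimes\cO_P)/\cK$. One has $\cW\simeq\cW^\vee(1)$ and $\omega_P=\cO(-3)$.

\begin{theorem}\label{theorem: main}
Let $(k,n)=(3,10)$. There are subcategories $\sA_T\subset D(T)$ and $\sA_P\subset D(P)$, both equivalent to $\sA_X$, such that
\begin{align}
D(T)&=\langle\sC,\sC(1),\sC(2)\rangle,\quad\text{where }\sC=\langle\sA_T,\cO,\cU^\vee,\Sym^2\cU^\vee\rangle,\label{equation: main T}\\
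D(P)&=\langle\sA_P,\cO,\cW,\sA_P(1),\cO(1),\sA_P(2),\cO(2)\rangle.\label{equation: main P}
\end{align}
\end{theorem}

\section{Lefschetz Blocks on the Grassmannian}\label{section: blocks}

\subsection{Subsets and cuts.}
Let $x\subset\ZZ/n$ have $k$ elements. List its preimage in $\ZZ$ in increasing order as $(s_r)_{r\in\ZZ}$, so that $s_{r+k}=s_r+n$. A \emph{cut} of $x$ is a residue $r$ modulo $k$. It determines the sequences $(s_{r'},\ldots,s_{r'+k-1})$ with $r'\equiv r$. A \emph{selection} is a choice of one cut for every $x$. We identify it with the resulting set of sequences, ordered lexicographically. A selection is \emph{invariant} if it is preserved by adding $1$ to all entries. Since $k$ and $n$ are coprime, $\ZZ/n$ acts freely on the subsets $x$. So an invariant selection amounts to one choice for each orbit.

Put $y_r=s_r-rn/k$. This sequence is $k$-periodic. Let $\bar y$ be its mean, and for $0<t\le1$ put
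\[
\epsilon_t(r)=-(1-t)y_r+t\sum_{i=0}^{r-1}(y_i-\bar y).
\]
This is a function on cuts. Reindexing or translating $(s_r)$ changes it by a constant.

\begin{definition}
A selection is \emph{$t$-minimal} if each of its cuts minimizes $\epsilon_t$.
\end{definition}

\begin{lemma}\label{lemma: minimal}
Let $a$ and $b$ belong to a $t$-minimal selection, with $b<a<b+n$. Then $\Homb([a],[b])=0$. In particular, any $\binom nk$ consecutive members give an exceptional collection.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lemma: Bott} applies, and the cases $u=0$ and $u=k$ contradict the order. Index the two periodic sequences so that $b=(s_0,\ldots,s_{k-1})$ and $a=(s'_u,\ldots,s'_{u+k-1})$, and put $\delta_i=s'_i-s_i$. The lemma says that $\delta_i\ge0$ for $0\le i<u$ and $\delta_i\le0$ for $u\le i<k$. By minimality,
\begin{align*}
0&\ge\bigl(\epsilon'_t(u)-\epsilon'_t(0)\bigr)-\bigl(\epsilon_t(u)-\epsilon_t(0)\bigr)\\
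&=(1-t)(\delta_0-\delta_u)+\frac tk\Bigl((k-u)\sum_{0\le i<u}\delta_i-u\sum_{u\le i<k}\delta_i\Bigr).
\end{align*}
Hence $\delta=0$. So two different cuts of one subset are selected, which is impossible. Each $[a]$ is exceptional, being a twist of a member of Kapranov's collection.
\end{proof}

\subsection{Changing one cut.}
If $\langle\sB',\sB''\rangle$ is a block, then so is $\langle\sB'',\sB'(1)\rangle$, by Serre duality. Call two blocks \emph{related} if they are connected by such moves and their inverses. Since $\omega_X=\cO(1-n)$, Serre duality on $X$ shows that one move changes $\sA(\sB)$ by a mutation through $\sB'$. Thus related blocks have equivalent categories $\sA(\sB)$.

For an invariant $t$-minimal selection $\mathfrak h$, let $\sB_{\mathfrak h}$ be generated by the bundles $[a]$ with $a\in\mathfrak h$ and $a_1=0$.

\begin{lemma}\label{lemma: one cut}
Let $\mathfrak h$ and $\mathfrak h'$ be invariant selections that differ on one orbit and are $t$-minimal for the same $t$. If $\sB_{\mathfrak h}$ is a block, then $\sB_{\mathfrak h'}$ is a related block.
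\end{lemma}

\begin{proof}
Let $A$ be a bundle from $\mathfrak h$ belonging to a subset $x$ in this orbit. Let $\sB_0$ be generated by the bundles of $\mathfrak h$ strictly between $A$ and $A(1)$. The block $\langle A,\sB_0\rangle$ is related to $\sB_{\mathfrak h}$. Consider
\[
\sR=\langle\sB_0,\ldots,\sB_0(n-1)\rangle^\perp,\qquad\tau=L_{\sB_0}(-\otimes\cO(1)).
\]
The functor $\tau$ is an autoequivalence of $\sR$, see \cite{KS20}. Put $R_i=\tau^iA$. Any $n$ consecutive objects $R_i$ form a full exceptional collection in $\sR$. Since $\langle\sB_0,R_i(1)\rangle=\langle R_{i+1},\sB_0\rangle$, all the blocks $\langle R_i,\sB_0\rangle$ are related.

Let $A'$ be the new bundle of $\mathfrak h'$ lying between $A$ and $A(1)$, and let $R'=L_{\sB_0}A'$. By Lemma \ref{lemma: minimal} for $\mathfrak h'$, the collection $(R',\tau R',\ldots,\tau^{n-1}R')$ is exceptional in $\sR$. Now change the cut of $\mathfrak h$ at the single subset $x$. The resulting selection is again $t$-minimal. Its members between $A$ and $A(n)$ give an exceptional collection
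\[
(R_1,\ldots,R_m,N,R_{m+1},\ldots,R_{n-1}),\qquad N=\tau^mR',
\]
for some $0\le m<n$. Therefore $N$ lies both in $\langle R_0,\ldots,R_m\rangle$ and in $\langle R_{m+1},\ldots,R_n\rangle$.

Using the shorter of these two intervals, we get $N\in\langle R_p,\ldots,R_{p+d}\rangle$ with $2d\le n-1$, where the two extreme components of $N$ are nonzero. The collection $(R_p,\ldots,R_{p+2d})$ is exceptional, and the intervals containing $N$ and $\tau^dN$ meet only at $R_{p+d}$. Hence $\Homb(\tau^dN,N)\ne0$, which forces $d=0$. So $R'$ is a shift of some $R_i$. Thus $\langle R',\sB_0\rangle$ is a block related to $\sB_{\mathfrak h}$, and so is $\sB_{\mathfrak h'}$.
\end{proof}

\subsection{Balanced blocks.}
For $\nu\in\ZZ^k$ and a nonempty proper subset $I\subset\{1,\ldots,k\}$, put
\[
g_I(\nu)=\frac1{|I|}\sum_{i\in I}\nu_i-\frac1{k-|I|}\sum_{i\notin I}\nu_i.
\]
A cut $r$ minimizes $\epsilon_1$ if and only if $\sum_{i=r}^{r+u-1}(y_i-\bar y)\ge0$ for all $u$. For the corresponding bundle $\Sigma^\lambda\cS^\vee$ this says
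\begin{equation}\label{equation: balanced}
g_I(\lambda)\le\frac{n-k}2\quad\text{for all }I.
\end{equation}
By convexity, the same bound holds for every weight of $\Sigma^\lambda$.

\begin{theorem}\label{theorem: balanced}
For every invariant $1$-minimal selection $\mathfrak h$, the category $\sB_{\mathfrak h}$ is a block, and $\sA(\sB_{\mathfrak h})\simeq\sA_X$. We call such blocks \emph{balanced}.
\end{theorem}

\begin{proof}
The numbers $y_0,\ldots,y_{k-1}$ are distinct modulo $\ZZ$. So for small $t$ the unique $t$-minimal selection maximizes $y_r$, and it gives $\sB_F$. As $t$ increases to $1$, the sets of minimizers change at finitely many values. At each of these, the old and the new cuts are both minimizers. We can therefore reach $\mathfrak h$ by changing one orbit at a time, and apply Lemma \ref{lemma: one cut} at every step.
\end{proof}

\begin{example}\label{example: 3,10}
Let $(k,n)=(3,10)$ and write $\lambda=(\lambda_1,\lambda_2)$, omitting $\lambda_3=0$. Then (\ref{equation: balanced}) reads $2\lambda_1-\lambda_2\le7$ and $\lambda_1+\lambda_2\le7$. The solutions are the ten weights with $\lambda_1\le3$, together with $(4,1)$, $(4,2)$, and $(4,3)$. Up to a twist, $(4,1)$ and $(4,3)$ come from two cuts of $\{0,2,6\}$. We will use the balanced block given by
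\[
\{\lambda_1\le3\}\cup\{(4,1),(4,2)\}.
\]
It differs from $\sB_F$ in having $(3,3)$ in place of $(4,0)$.
\end{example}

\section{The Derived Category of $T$}\label{section: T}

\subsection{The algebra $\Lambda$.}\label{subsection: Lambda}
Fix a balanced block $\sB$. Let $\cT$ be the direct sum of its bundles $\Sigma^\lambda\cS^\vee$, and put
\[
\Lambda=\bigoplus_{e\in\ZZ}\Hom_{\Gr(k,V)}(\cT,\cT(e)).
\]
By Lemma \ref{lemma: Bott}, the summands with $e<0$ vanish, and for $e\ge0$ there are no morphisms of positive degree. The algebra $\Lambda$ is finite over the Pl\"ucker ring, and $\omega$ is a central element of degree one.

\begin{lemma}\label{lemma: Lambda}
The algebra $\Lambda$ has finite global dimension, and $\sA_X\simeq\Dsg(\Lambda/\omega)$.
\end{lemma}

\begin{proof}
Apply Subsection \ref{subsection: sg} to $Z=\Gr(k,V)$ and $\cV=\cO(-1)$. Then $\Homg(\cT,\cT)=\Lambda$. Consider the objects $z_*[a]$, for the selected sequences $a$ with $1-n\le a_1\le-1$, followed by $\cT$. Formula (\ref{equation: zero section}) and Lemma \ref{lemma: minimal} show that this sequence is semiorthogonal and that $\Homg(z_*[a],z_*[a])=\CC$. The object $z_*G$ is the cone of $G(1)\otimes\chi^{-1}\to G$. So the sequence generates $\sB,\sB(-1),\ldots,\sB(1-n)$, and hence all of $D(Y)$.

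It follows that $\Homg(\cT,N)$ is a perfect $\Lambda$-module for every $N\in D(Y)$. The simple graded modules are obtained from objects $N=z_*G$ with $G\in\sB$, because $\cT$ is a tilting object of $\sB$. So $\Lambda$ has finite global dimension. Lemma \ref{lemma: sg} now gives $D(X)=\langle\sB(1-n),\ldots,\sB(-1),\sA_\cT\rangle$, and we conclude by Theorem \ref{theorem: balanced}.
\end{proof}

\subsection{The Hecke correspondence.}
Let $\mathfrak X=[\Hom(\CC^k,V)/GL_k]$ be the stack of maps $\varphi:\cS\to V$. Let $\mathfrak H\to\mathfrak X$ be the $\PP^{k-1}$-bundle parametrizing exact sequences
\[
0\to\cU\to\cS\to\cL\to0,\qquad\operatorname{rk}\cL=1.
\]
On the open substack where $\varphi|_\cU$ is injective, this data amounts to a point of $\Gr(k-1,V)$ and a map $\cL\to\cQ$. So this substack is the stack $Y$ of Subsection \ref{subsection: sg} for
\[
Z=\Gr(k-1,V),\qquad\cV=\cQ(-1),\qquad\chi=\det\cS^\vee,\qquad\cO(1)=\cL\otimes\chi.
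\]
The section $w$ is $\omega\circ\bigwedge^k\varphi$, and $Z_\sigma=T$. From now on $Y$ denotes this stack. The bundle $\cT$ is a sum of Schur functors of $\cS^\vee$, so it is defined on $\mathfrak X$, $\mathfrak H$, and $Y$.

\begin{lemma}\label{lemma: window}
On $Y$ one has $\Homg(\cT,\cT)=\Lambda$, with $w$ corresponding to $\omega$. Moreover, $\Homg(\cT(j),\cT)=0$ for $0<j<k$.
\end{lemma}

\begin{proof}
Put $N=\cT^\vee\otimes\cT\otimes\chi^e$. The direct image of $\cL^{-j}$ to $\mathfrak X$ is $\cO$ for $j=0$ and vanishes for $0<j<k$. The bundle $N$ has no higher cohomology on $\mathfrak X$. Its sections are the same as on the open substack $\Gr(k,V)$, whose complement has codimension at least two. So the lemma holds with $\mathfrak H$ in place of $Y$. It remains to show that $N\otimes\cL^{-j}$ has the same cohomology on $\mathfrak H$ and on $Y$ for $0\le j<k$.

This bundle is filtered by bundles $\Sigma^{(\nu_1,\ldots,\nu_{k-1})}\cU^\vee\otimes\cL^{-d}$, where $\nu$ is a weight of $N$ and $d=\nu_k+j$. Let $\mathfrak X'$ be the stack of maps $\cU\to V$. Then $Y$ is the preimage of $Z\subset\mathfrak X'$ in $\mathfrak H$. For fixed $\cL$ the fibers of $\mathfrak H\to\mathfrak X'$ are $[\Hom(\cL,V)/\Hom(\cL,\cU)]$. Hence the direct image of $\cL^{-d}$ is a complex with terms $\Sym^{d-m}V^\vee\otimes\bigwedge^m\cU^\vee$, $0\le m\le d$. It therefore suffices to show that no summand $\Sigma^\beta\cU^\vee$ of $\Sigma^{(\nu_1,\ldots,\nu_{k-1})}\cU^\vee\otimes\bigwedge^m\cU^\vee$ has higher cohomology on $Z$.

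Suppose that one does. By Lemma \ref{lemma: Bott}, $\beta_v\ge v-(k-1)$ and $\beta_{v+1}\le v-n$ for some $0\le v\le k-2$. Take $I=\{1,\ldots,v\}\cup\{k\}$. Then $\nu_i\le v-n$ for $i\notin I$, while
\[
\sum_{i\in I}\nu_i\ge v(v-k+1)-m+(d-j)\ge v^2-(v+1)(k-1).
\]
Therefore
\[
g_I(\nu)\ge\frac{v^2}{v+1}-(k-1)+n-v=n-k+\frac1{v+1}.
\]
On the other hand, (\ref{equation: balanced}) gives $g_I(\nu)\le n-k$ for every weight of $N$. This is a contradiction.
\end{proof}

Thus every twist of $\cT$ is a window on $Y$. Lemmas \ref{lemma: sg} and \ref{lemma: Lambda} give the following theorem.

\begin{theorem}\label{theorem: k copies}
The subcategory $\sA_\cT\subset D(T)$ is equivalent to $\sA_X$, and the sequence $\sA_\cT,\sA_\cT(1),\ldots,\sA_\cT(k-1)$ is semiorthogonal.
\end{theorem}

\subsection{Two vanishing lemmas.}\label{subsection: vanishing}
For the rest of the paper $(k,n)=(3,10)$, and $\sB$ is the block of Example \ref{example: 3,10}. We write
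\[
U^{x,y}=\Sigma^{(x,y)}\cU^\vee\qquad(x,y\in\ZZ).
\]
By (\ref{equation: straightening}), $U^{x,y}$ and $U^{y-1,x+1}$ agree up to a shift. Put
\[
\sE=(U^{1,0},U^{2,0},U^{1,1})=(\cU^\vee,\Sym^2\cU^\vee,\cO(1)).
\]
Since $\det\cV=\cO(-7)$ and $\omega_Z=\cO(-10)$, Serre duality on $Z$ gives, up to a shift,
\begin{equation}\label{equation: Serre Y}
\Homg(z_*G,N)\simeq\Homg(N,z_*G(-3))^*.
\end{equation}

\begin{lemma}\label{lemma: Koszul}
On $Z=\Gr(2,V)$ consider the space $\bigoplus_{j=0}^8H^\bullet(U^{x,y}\otimes\bigwedge^j\cV)$. It vanishes in the following cases:
\[
y=-1,\ -1\le x\le1;\qquad y=-2,\ -1\le x\le2;\qquad y=-3,\ 0\le x\le1.
\]
It is one-dimensional for $(x,y)=(0,0)$ and $(2,-4)$, and equals $V^\vee$ for $(x,y)=(1,0)$. The same holds for $H^\bullet(T,U^{x,y})$.
\end{lemma}

\begin{proof}
By Bott's theorem, the $j$th summand can be nonzero only if $x-j+9$ and $y-j+8$ avoid $\{-1,\ldots,7\}\setminus\{j-1\}$. For $x\ge-1$ the first condition says that $j\le x+1$ or $2j=x+10$. For $y=0,-1,-2,-3,-4$ the second one says that $j$ lies in $\{0\}$, $\{4\}$, $\{8\}$, $\{3,7,8\}$, $\{6,7,8\}$ respectively. This settles every case but $(2,-4)$. There only $j=6$ survives, and the ten shifted entries of the weight are consecutive integers, so the cohomology is one-dimensional. The last claim follows from the Koszul resolution of $\cO_T$.
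\end{proof}

\begin{lemma}\label{lemma: rows}
One has $\Homg(\cT(5),z_*U^{x,y})=0$ in the following cases:
\[
\begin{array}{ll}
y=1,\ -6\le x\le1;\qquad& y=0,\ -3\le x\le4;\\
y=-1,\ -2\le x\le2;& y=-2,\ -1\le x\le1.
\end{array}
\]
\end{lemma}

\begin{proof}
On the variety of flags $V_1\subset V_2\subset V$ put $\cO(x,y)=V_1^{-x}\otimes(V_2/V_1)^{-y}$. Its direct image on $Z$ is $U^{x,y}$. Up to powers of $\chi$, the pullback of $z^*\cT$ is filtered by the line bundles $\cO(a,b)$ with $(a,b)=(\nu_1-\nu_3,\nu_2-\nu_3)$, where $\nu$ runs over the weights of $\cT$. By Bott's theorem, $\cO(x-5-a,y-5-b)$ is acyclic as soon as
\[
\text{(i)}\ -3\le y-b\le4,\quad\text{or}\quad\text{(ii)}\ -4\le x-a\le3,\quad\text{or}\quad\text{(iii)}\ x-a=y-b-1.
\]
Two entries of $\nu$ differ by at most $4$, and they differ by $4$ only if $\nu$ is a permutation of $(4,1,0)$ or $(4,2,0)$. Hence $|b|\le4$, and
\[
\begin{array}{c|cccc}
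b&-4&2&3&4\\ \hline
a\in&[-3,-2]&[-2,4]&[-1,3]&[1,2]
\end{array}
\]
In the listed cases (i) fails only for these four values of $b$. If $y-b=5$, the table gives $-4\le x-a\le4$. If $y-b=-4$, it gives $-5\le x-a\le3$. If $y-b\le-5$, it gives $-4\le x-a\le3$. So (ii) or (iii) holds.
\end{proof}

\subsection{Generation.}\label{subsection: generation}
Consider the following sequence in $D(Y)$:
\begin{equation}\label{equation: ambient}
z_*U^{2,0}(-6),\ z_*\cO(-5),\ \cT(-1),\ z_*\sE(-5),\ \cT,\ z_*\sE(-4),\ \cT(1),\ z_*U^{1,0}(-3).
\end{equation}

\begin{lemma}\label{lemma: generation}
The sequence (\ref{equation: ambient}) satisfies the assumptions of Lemma \ref{lemma: sg}(3).
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be members of $\sE$. All summands of $G^\vee\otimes G'(-1)$ occur in the vanishing list of Lemma \ref{lemma: Koszul}. So do those of $G^\vee\otimes G'$ when $G'$ precedes $G$, and those other than $\cO$ when $G=G'$. Lemma \ref{lemma: rows} covers the members of $\sE$, $\sE(-1)$, and $\sE(-2)$. Together with (\ref{equation: zero section}), (\ref{equation: Serre Y}), and Lemma \ref{lemma: window}, this gives all the conditions on $\Homg$.

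Let $\sC$ be the subcategory generated by (\ref{equation: ambient}). We prove in three steps that $\sC=D(Y)$, ignoring shifts and powers of $\chi$. Write $S^{p,q}=\Sigma^{(p,q,0)}\cS^\vee$.

\smallskip
\emph{Step 1: Schur functors of $\cS^\vee$.} Apply Lemma \ref{lemma: staircase} on $Y$. The scheme $\Gamma$ maps isomorphically onto the zero section, with $\ell\simeq\cL$ and $\cS/\ell\simeq\cU$, and it has codimension $10$. So $z_*U^{a,0}(j-s)$ is an iterated extension of the objects $\bigwedge^iV^\vee\otimes\Sigma^{(s-i,a,0)}\cS^\vee(j)$. In each of the following cases, straightening turns all of the eleven Schur functors but one into summands of $\cT$ or into zero:
\[
\begin{array}{c|ccccc}
(a,s)&(0,4)&(0,3)&(1,4)&(2,4)&(2,5)\\ \hline
\text{remaining term}&S^{4,0}&S^{4,4}&S^{4,3}&S^{5,3}&S^{5,2}\\
j&-1,0,1&-1,0&-1,0,1&0&-1,0
\end{array}
\]
For the listed $j$, both $z_*U^{a,0}(j-s)$ and $\cT(j)$ occur in (\ref{equation: ambient}). So $\sC$ contains $S^{p,q}(j)$ for all $p\le4$ and $|j|\le1$, with the possible exception of $S^{4,4}(1)$. It also contains $S^{5,2}$, $S^{5,3}$, and $S^{5,2}(-1)$.

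\smallskip
\emph{Step 2: Schur functors of $\cU^\vee$.} By the branching rule, $S^{p,q}$ is filtered by the bundles $U^{\mu_1-m,\mu_2-m}$ with $p\ge\mu_1\ge q\ge\mu_2\ge0$ and $m=p+q-\mu_1-\mu_2$. Put
\[
\Delta_p=\{(x,y):\ 0\le x-y\le p,\ \ x\le p+1,\ \ y\ge-p-1\}.
\]
For $|j|\le1$, the factors of $S^{p,q}(j)$ outside $\Delta_{p-1}$ are
\[
U^{p-q+j,\,j-q},\qquad U^{p+1,\,q+1}\ \ (\text{if }j=1),\qquad U^{q-p-1,\,-p-1}\ \ (\text{if }j=-1).
\]
The first two are the same factor if $q=0$, and the first and the third are the same factor if $q=p$. Use induction on $p$, treating $j=0$ first. It shows that $U^{x,y}\in\sC$ for all $(x,y)\in\Delta_4\setminus\{(5,5)\}$. The three bundles $S^{5,2}$, $S^{5,3}$, $S^{5,2}(-1)$ then give $U^{3,-2}$, $U^{2,-3}$, $U^{-4,-6}$, in this order.

\smallskip
\emph{Step 3: complete rows.} Say that row $y$ is complete if $U^{x,y}\in\sC$ for all $x\in\ZZ$. By Lemma \ref{lemma: staircase} on $\Gr(2,V)$, ten consecutive values of $x$ suffice. By Step 2 and straightening, for $|y|\le4$ we have the values
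\[
\max(y,0)-6\le x\le\min(y+4,5).
\]
So rows $-1,0,1,2$ are complete. Row $-2$ is completed by $U^{3,-2}$. Row $-3$ is completed by $U^{2,-3}$ and $U^{-7,-3}\simeq U^{-4,-6}$. If row $y$ is complete, then straightening supplies the value $x=y-1$ in every row. So all rows contain the values $-4\le x\le1$, which completes rows $3$ and $4$. These supply $x=2,3$ and complete row $-4$.

Thus $\sC$ contains the bundles $U^{x,y}$ with $4\ge x\ge y\ge-4$. They form a twist of Kapranov's collection, so $\sC=D(Y)$.
\end{proof}

\begin{theorem}\label{theorem: T}
Put $\sA=\sA_{\cT(5)}\simeq\sA_X$. Then
\[
D(T)=\langle\sE,\sA,\sE(1),\sA(1),\sE(2),\sA(2)\rangle,
\]
and $\Homb_T(\sA,U^{x,y})=0$ for all $(x,y)$ listed in Lemma \ref{lemma: rows}.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma: sg}(3) to (\ref{equation: ambient}), move the last bundle to the front by Serre duality, and twist by $\cO(6)$. The vanishing follows from Lemma \ref{lemma: sg}(1).
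\end{proof}

By Serre duality, $\langle\cO,\sA(-1),\cU^\vee,\Sym^2\cU^\vee\rangle$ and its next two twists also decompose $D(T)$. So (\ref{equation: main T}) holds with $\sA_T=L_\cO(\sA(-1))$.

\section{The Peskine Variety}\label{section: P}

\subsection{The blow-up.}
Let $B=\{V_1\subset V_2:\ V_2\in T\}$, with projections $\rho:B\to T$ and $\pi:B\to\PP(V)$. The first is a $\PP^1$-bundle. The second is the blow-up of $P$, see \cite{DFMR17,BFM21}. Indeed, near $P$ one can split off a nondegenerate part of rank six from the skew form on $V/V_1$. What remains is a skew $3\times3$ matrix whose entries are local equations of $P$, and $B$ parametrizes the lines in its kernel.

The exceptional divisor is $E=\PP_P(\bar\cK)$, where $\bar\cK=\cK/V_1$. We keep the notation $\cO(x,y)$ from Lemma \ref{lemma: rows}. Then $\pi^*\cO(1)=\cO(1,0)$, $\rho^*\cO_T(1)=\cO(1,1)$, and $\rho_*\cO(x,y)=U^{x,y}$. Computing $\omega_B$ from both projections, one gets
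\[
\omega_B=\cO(-4,-2),\qquad\cO(E)=\cO(3,-1),\qquad\omega_{E/P}=\cO(2,-3).
\]
In particular,
\begin{equation}\label{equation: lines on B}
H^\bullet(B,\cO(x,y))=H^\bullet(\PP^9,\cO(x+3y))\quad\text{for }y=0,-1,-2.
\end{equation}
Put $\sL_y=\pi^*D(\PP^9)\otimes\cO(0,y)$ and $\sD_y=e_*\pi^*D(P)\otimes\cO(0,y)$. By (\ref{equation: blow-up}), $D(B)=\langle\sD_{y-2},\sD_{y-1},\sL_y\rangle$. Let $J:D(P)\to\sD_1$ be the equivalence $N\mapsto e_*\pi^*N\otimes\cO(0,1)$. Its left adjoint is
\[
\varpi(G)=\bigl(\pi_*(G^\vee\otimes\cO(0,1)|_E)\bigr)^\vee.
\]
Pushing forward along the $\PP^2$-bundle $E\to P$ gives
\begin{equation}\label{equation: adjoint}
\begin{gathered}
\varpi\cO(x,1)=\cO_P(x),\qquad\varpi\cO(x,2)=\varpi\cO(x,3)=0,\qquad\varpi\cO(x,4)=\cO_P(x+2)[2],\\
\varpi(\rho^*\cQ\otimes\cO(x,1))=\cW(x),\qquad\varpi(\rho^*U^{2,0})=\cK(2).
\end{gathered}
\end{equation}
The second line uses $\pi_*(\cU^\vee|_E)=\cK^\vee$, and the fact that $\Sym^2\cU\otimes\cO(0,1)$ is an extension of $\cO(0,-1)$ by $\cU^\vee\otimes\cO(-2,0)$.

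\begin{lemma}\label{lemma: D1}
One has $\sD_1=\sL_2^\perp\cap\sL_3^\perp={}^\perp\sL_0\cap{}^\perp\sL_1$.
\end{lemma}

\begin{proof}
We have $\sL_2^\perp=\langle\sD_0,\sD_1\rangle$ and $\sD_1\subset\sL_3^\perp$. For $e_*\pi^*N\in\sD_0$ one gets $\Homb(\cO(x,3),e_*\pi^*N)=H^\bullet(P,N(-x-2))[-2]$, which vanishes for all $x$ only if $N=0$. This proves the first equality. The second one is Serre duality.
\end{proof}

\subsection{Exceptional bundles.}
The following collection was found in \cite{BFM21}. We include a proof for completeness.

\begin{lemma}\label{lemma: W}
The collection $(\cO,\cW,\cO(1),\cO(2))$ on $P$ is exceptional.
\end{lemma}

\begin{proof}
The line bundles are handled by Kodaira vanishing. Since $\pi_*(\Sym^a\cU^\vee|_E)=\Sym^a\cK^\vee$, for $t\le0$ the equation of $E$ gives a triangle
\[
H^\bullet(T,U^{a,0}\otimes\Sym^{2-t}\cU)[-1]\to H^\bullet(T,U^{a,0}\otimes U^{t,0})\to H^\bullet(P,\Sym^a\cK^\vee(t)).
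\]
By Lemma \ref{lemma: Koszul} one gets
\[
H^\bullet(\cK^\vee)=V^\vee,\qquad H^\bullet(\cK^\vee(-1))=0,\qquad\dim H^\bullet(\Sym^2\cK^\vee(-2))=1.
\]
So $\cW^\vee\simeq\cW(-1)$ and $\cW^\vee(-1)\simeq\cW(-2)$ are acyclic, which gives semiorthogonality. Using the defining sequence of $\cW$ twice, we also get
\[
\Homb(\cW,\cW)=H^\bullet(\cK\otimes\cK(-1))[2].
\]
Up to a shift, this is dual to $H^\bullet(\cK^\vee\otimes\cK^\vee(-2))$. It remains to show that $\bigwedge^2\cK^\vee(-2)$ is acyclic.

The Euler sequences on $\PP^9$ with left terms $\Omega^1$ and $\Omega^2$ map onto the sequences
\[
\bar\cK^\vee(-1)\to\cK^\vee(-1)\to\cO_P,\qquad\textstyle\bigwedge^2\bar\cK^\vee(-2)\to\bigwedge^2\cK^\vee(-2)\to\bar\cK^\vee(-1).
\]
The first one shows that $\Omega^1\to\bar\cK^\vee(-1)$ is an isomorphism on cohomology. By the second one, it suffices to prove the same for $\Omega^2\to\bigwedge^2\bar\cK^\vee(-2)$.

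Let $\cR=V/V_1$ on $\PP^9$. The twisted ideal sheaf $\mathcal I_P(3)$ has the Pfaffian resolution $\cO(-4)\to\cR(-1)\to\cR^\vee$ of \cite{BE77}. The exterior square of this complex has length three and is exact off $P$. By the acyclicity lemma it resolves $\bigwedge^2(\mathcal I_P(3))$. The exterior square of an ideal is annihilated by that ideal, so this sheaf is $\bigwedge^2\bar\cK^\vee$. After twisting by $\cO(-2)$, the resolution starts with $\Omega^2$, and its other terms are
\[
\cR^\vee\otimes\cR(-3),\qquad\Sym^2\cR(-4)\oplus\cR^\vee(-6),\qquad\cR(-7).
\]
These are acyclic by Bott's theorem.
\end{proof}

\subsection{The embedding.}
Write $\sA(x,y)=\rho^*\sA\otimes\cO(x,y)$. Theorem \ref{theorem: T} says that $\Homb(\rho^*\sA,\cO(x,y))=0$ in the four ranges of Lemma \ref{lemma: rows}. By Serre duality, the last two ranges become
\begin{equation}\label{equation: dual rows}
\Homb(\cO(x,1),\rho^*\sA)=0\ \ (2\le x\le6),\qquad\Homb(\cO(x,0),\rho^*\sA)=0\ \ (3\le x\le5).
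\end{equation}
In particular, the sequence $\rho^*\sA,\cO(2,1),\cO(3,1)$ is semiorthogonal. Hence the right mutation
\[
\widetilde\sA=R_{\langle\cO(2,1),\cO(3,1)\rangle}(\rho^*\sA)
\]
is equivalent to $\sA_X$. The key point is that it is supported on $E$.

\begin{lemma}\label{lemma: support}
One has $\widetilde\sA=J(\sA')$ for a subcategory $\sA'\subset D(P)$.
\end{lemma}

\begin{proof}
Let $A\in\widetilde\sA$. By Theorem \ref{theorem: T} and (\ref{equation: lines on B}), each of $\rho^*\sA$, $\cO(2,1)$, and $\cO(3,1)$ is left orthogonal to
\[
\cO(x,1)\ \ (-6\le x\le1)\qquad\text{and}\qquad\cO(x,0)\ \ (-3\le x\le4).
\]
So the same holds for $A$. By construction, $A$ is also left orthogonal to $\cO(2,1)$ and $\cO(3,1)$. This makes ten consecutive line bundles, so $A\in{}^\perp\sL_1$.

The sequence $0\to\cO(x-3,1)\to\cO(x,0)\to e_*\pi^*\cO_P(x)\to0$ now gives
\[
\Homb(A,\cO(x,0))\simeq\Homb(A,e_*\pi^*\cO_P(x)).
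\]
These spaces vanish for eight consecutive values of $x$. Since $\dim P=6$, the corresponding bundles $\cO_P(x)$ generate $D(P)$, and the spaces vanish for all $x$. Thus $A\in{}^\perp\sL_0$, and Lemma \ref{lemma: D1} applies.
\end{proof}

\begin{lemma}\label{lemma: P semiorthogonal}
The following sequence in $D(P)$ is semiorthogonal:
\begin{equation}\label{equation: P sequence}
\cO(3),\ \sA',\ \cW(3),\ \cO(4),\ \sA'(1),\ \cO(5),\ \sA'(2).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: W} and Serre duality, it suffices to show that $\sA'$ is right orthogonal to $\sA'(i)$ for $i=1,2$, to $\cO(x)$ for $x=4,5,6$, and to $\cW(x)$ for $x=3,4,5$.

The category $\widetilde\sA\otimes\cO(i,0)$ lies in ${}^\perp\sL_1$. So for the first claim we may replace the target $\widetilde\sA$ by $\rho^*\sA$. The source lies in $\langle\sA(i,0),\cO(2+i,1),\cO(3+i,1)\rangle$. The line bundles have no morphisms to $\rho^*\sA$, by (\ref{equation: dual rows}). Neither does $\sA(i,0)$, since $\rho_*\cO(-1,0)=0$, $\rho_*\cO(-2,0)=\cO_T(-1)[-1]$, and $\Homb(\sA(1),\sA)=0$.

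By (\ref{equation: adjoint}), the second claim says that $\Homb(\cO(x,1),\widetilde\sA)=0$. This follows from (\ref{equation: dual rows}) and (\ref{equation: lines on B}).

For the third claim we check that $G=\rho^*\cQ\otimes\cO(x,1)$ has no morphisms to $\rho^*\sA$, $\cO(2,1)$, or $\cO(3,1)$. The bundle $G$ is built from $\cO(x,1)$, $\cO(x-1,1)$, and $\cO(x,0)$, so (\ref{equation: dual rows}) handles $\rho^*\sA$. For the two line bundles we need $\rho^*\cQ^\vee\otimes\cO(t,0)$ to be acyclic when $-3\le t\le0$. For $t=0$ this holds because $H^\bullet(T,\cU^\vee)=V^\vee$. For $t=-1$ the direct image under $\rho$ vanishes. For $t=-2,-3$ the bundle is built from $\cO(t,0)$, $\cO(t+1,0)$, and $\cO(t,1)$. Up to a shift, the last one has the same cohomology as $\cO(0,t+1)$. So all three are acyclic by (\ref{equation: lines on B}).
\end{proof}

\subsection{Fullness.}

\begin{theorem}\label{theorem: P}
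The sequence (\ref{equation: P sequence}) is a semiorthogonal decomposition of $D(P)$.
\end{theorem}

\begin{proof}
All terms are admissible, so it suffices to show that an object $N$ right orthogonal to them is zero. Put $M=J(N)$ and $M_i=\rho_*(M\otimes\cO(-i,0))$ for $i=0,1$. Then
\begin{equation}\label{equation: test}
\Homb_T(G,M_i)=\Homb_P(\varpi(\rho^*G)(i),N),
\end{equation}
and the projective bundle formula gives a triangle
\begin{equation}\label{equation: triangle}
\rho^*M_0\to M\to\rho^*M_1\otimes\cO(0,1)[1].
\end{equation}
By Theorem \ref{theorem: T}, both the first twelve and the last twelve terms of the list
\[
U^{1,0},\,U^{2,0},\,U^{1,1},\,\sA,\,U^{2,1},\,U^{3,1},\,U^{2,2},\,\sA(1),\,U^{3,2},\,U^{4,2},\,U^{3,3},\,\sA(2),\,U^{4,3}
\]
decompose $D(T)$. We test $M_0$ and $M_1$ against this list.

The bundle $\rho^*U^{x,y}$ is filtered by $\cO(x,y),\cO(x-1,y+1),\ldots,\cO(y,x)$. So (\ref{equation: adjoint}) gives, up to shifts,
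\[
\begin{array}{c|cccccc}
G&U^{2,0}&U^{2,1}&U^{3,1}&U^{4,2}&U^{4,3}&U^{2,2},U^{3,2},U^{3,3}\\ \hline
\varpi\rho^*G&\cK(2)&\cO(2)&\cO(3)&\cO(4)&\cO(5)&0
\end{array}
\]
For the three copies of $\sA$ one gets the following.
\begin{itemize}
\item Since $\varpi\rho^*\sA\subset\langle\cO(2),\cO(3),\sA'\rangle$, formula (\ref{equation: test}) gives $\Homb(\sA,M_1)=0$.
\item The category $\sA(1,1)$ lies in the span of $\sD_2$ and $\sL_2$, and neither has morphisms to $\sD_1$. So $\Homb(\sA(1),M_i)=0$.
\item The space $\Homb(\sA(2),M_i)$ is dual to $\Homb(M,\sA(i-2,0))$. As $M\in{}^\perp\sL_1$, the latter equals $\Homb(N,\sA'(i-2))$. This is dual to $\Homb(\sA'(i+1),N)=0$.
\end{itemize}
Note also that $\cK(3)\in\langle\cO(3),\cW(3)\rangle$, and that $U^{2,0}$ and $U^{1,1}$ are mutually orthogonal by Lemma \ref{lemma: Koszul}. Using the first twelve terms for $M_1$ and the last twelve for $M_0$, we obtain
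\[
M_1\in\langle U^{1,0},U^{1,1}\rangle,\qquad M_0\in\langle U^{2,0},U^{1,1},\sA,U^{2,1}\rangle.
\]

The third term of (\ref{equation: triangle}) is thus built from $\cO(1,1)$, $\cO(0,2)$, and $\cO(1,2)$. By (\ref{equation: lines on B}) it has no morphisms to $\cO(2,0)$. Neither does $M$, by Lemma \ref{lemma: D1}. Hence $\Homb(M_0,U^{2,0})=0$, that is, $M_0\in\langle U^{1,1},\sA,U^{2,1}\rangle$. Applying $\varpi$ to (\ref{equation: triangle}) we find
\[
N=\varpi(M)\in\langle\cO(1),\cO(2),\cO(3),\sA'\rangle.
\]
This sequence is semiorthogonal by the proof of Lemma \ref{lemma: P semiorthogonal}. Since $N$ is right orthogonal to its last two terms, $N\in\langle\cO(1),\cO(2)\rangle$. Finally, $\Homb(N,\cO(1))$ and $\Homb(N,\cO(2))$ are dual to $\Homb(\cO(4),N)$ and $\Homb(\cO(5),N)$, which vanish. Therefore $N=0$.
\end{proof}

Twist (\ref{equation: P sequence}) by $\cO(-3)$ and put $\sA_P=L_\cO(\sA'(-3))$. This gives (\ref{equation: main P}) and completes the proof of Theorem \ref{theorem: main}.

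\begin{thebibliography}{DFMR17}

\bibitem[ADS15]{ADS15} N. Addington, W. Donovan, E. Segal, \emph{The Pfaffian--Grassmannian equivalence revisited}, Algebr. Geom. 2 (2015).

\bibitem[AM22]{AM22} S. Arkhipov, M. Mazin, \emph{Equivariant K-theory of the variety of partial flags}, arXiv preprint, 2022.

\bibitem[BE77]{BE77} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[BFM21]{BFM21} M. Bernardara, E. Fatighenti, L. Manivel, \emph{Nested varieties of K3 type}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem[D21]{D21} B. Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv preprint, 2021.

\bibitem[DFMR17]{DFMR17} P. De Poi, D. Faenzi, E. Mezzetti, K. Ranestad, \emph{Fano congruences of index 3 and alternating 3-forms}, Ann. Inst. Fourier 67 (2017).

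\bibitem[DHKR25]{DHKR25} W. Donovan, W. Hara, M. Kapustka, M. Rampazzo, \emph{Window categories for a simple 9-fold flop of Grassmannian type}, arXiv:2510.06184.

\bibitem[DV10]{DV10} O. Debarre, C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).

\bibitem[F13]{F13} A. Fonarev, \emph{Minimal Lefschetz decompositions of the derived categories for Grassmannians}, Izv. Math. 77 (2013).

\bibitem[FKMR23]{FKMR23} E. Fatighenti, M. Kapustka, G. Mongardi, M. Rampazzo, \emph{The generalized roof $F(1,2,n)$: Hodge structures and derived categories}, Algebr. Represent. Theory 26 (2023).

\bibitem[I13]{I13} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Ka88]{Ka88} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).

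\bibitem[K08]{K08} A. Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008).

\bibitem[K19]{K19} A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[KS20]{KS20} A. Kuznetsov, M. Smirnov, \emph{On residual categories for Grassmannians}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[LX19]{LX19} N. C. Leung, Y. Xie, \emph{DK conjecture for some K-inequivalences from Grassmannians}, arXiv:1911.07715.

\bibitem[O92]{O92} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[O09]{O09} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[S12]{S12} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

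\bibitem[SV17]{SV17} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).

\end{thebibliography}

\end{document}
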